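\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{h_{\mathrm{sex}}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title[Factors of Shifts of Finite Type]{Shadowing and Factors of Shifts of Finite Type: Bowen's Theorem without Expansivity}
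\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expansive homeomorphism with shadowing is a factor of a shift of finite type (SFT). Without expansivity, the theorems of Good and Meddaugh and of Peng provide an inverse limit of SFTs instead. We study when one SFT is enough. A system with shadowing and strict periodic shadowing is a factor of an SFT if and only if it has L-shadowing and a symbolic extension. An arbitrary system is a factor of an SFT if and only if it has a symbolic extension and also an extension with L-shadowing and strict periodic shadowing. The infimum of the entropies of its SFT extensions is then its symbolic extension entropy.

Consequently, every structurally stable diffeomorphism is a factor of an SFT on the whole manifold, and so is almost every real quadratic map on its core. A transitive unimodal map is a factor of an SFT precisely when it has shadowing or a finite critical orbit.
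\end{abstract}

\maketitle

\section{Introduction}

The shadowing property and shifts of finite type, or SFTs, have been linked since the beginnings of hyperbolic dynamics. Walters \cite{Wal} proved that the subshifts with shadowing are exactly the SFTs. Bowen's construction of Markov partitions \cite{Bow} uses only shadowing and expansivity, and gives the following theorem.

\begin{theorem}[\cite{Bow}, see also \cite{AH}]\label{thm:bowen}
Every expansive homeomorphism of a compact metric space with shadowing is a factor of an SFT.
\end{theorem}

Good and Meddaugh \cite{GM} dropped expansivity, at the price of replacing the SFT by an inverse limit of SFTs. Peng \cite{Peng} recently observed that every compact system is a factor of such a limit, and showed what shadowing adds.

\begin{theorem}[{\cite[Theorem A]{Peng}}]\label{thm:peng}
Every compact metric system with shadowing is a factor of the limit of an inverse sequence of SFTs with surjective bonding maps.
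\end{theorem}

An inverse sequence contains infinitely many graphs, whereas the point of Theorem \ref{thm:bowen} is that one finite graph describes all orbits. This leaves the question of when the limit can be replaced by a single SFT and, more generally, of which systems are factors of SFTs. See \cite{BCR} for a recent discussion of the general question for group actions.

Among subshifts the factors of SFTs are the sofic shifts of Weiss \cite{Wei}, and among expansive systems they are the finitely presented systems of Fried \cite{Fri}. Beyond expansivity we know only of special classes. Certain countable products of mixing SFTs are factors of an SFT; see Boyle, Fiebig and Fiebig \cite[Section 7]{BFF} and Boyle and Buzzi \cite[Section 7]{BB}. K\r{u}rka \cite{Kur} studied the related class of factors of finite automata, and showed that it contains the S-unimodal maps with preperiodic kneading sequence. By contrast, the factors of arbitrary subshifts were completely characterized, in terms of entropy, by Boyle and Downarowicz \cite{BD}.

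Our first result identifies what has to replace expansivity in Theorem \ref{thm:bowen}. It involves two known variants of shadowing, recalled below. In \emph{L-shadowing} \cite{CC,ACCV}, a pseudo-orbit whose errors tend to zero must be traced asymptotically as well as closely. In \emph{strict periodic shadowing} \cite{Kaw}, a periodic pseudo-orbit must be traced with the same period.

\begin{theoremA}
Let $(X,f)$ have shadowing and strict periodic shadowing. Then $(X,f)$ is a factor of an SFT if and only if it has L-shadowing and a symbolic extension.
\end{theoremA}

The necessity, proved in Section \ref{s2}, needs no periodic hypothesis. The sufficiency is proved in Section \ref{s3} in a stronger form: every factor map from a subshift onto $X$ extends to an SFT containing that subshift. An expansive homeomorphism with shadowing has all the properties in Theorem A, by Proposition \ref{prop:cr}, so Theorem \ref{thm:bowen} is a special case.

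In Section \ref{s4} we turn to systems which need not have shadowing. Being a factor of an SFT splits into an entropy condition and a tracing condition, and these may be verified on two unrelated extensions. We write $\hs(f)$ for the infimum of the entropies of the symbolic extensions of $(X,f)$.

\begin{theoremB}
A dynamical system $(X,f)$ is a factor of an SFT if and only if
\begin{enumerate}
\item it is a factor of a subshift, and
\item it is a factor of a system with L-shadowing and strict periodic shadowing.
\end{enumerate}
In that case the infimum of the entropies of its SFT extensions is $\hs(f)$.
\end{theoremB}

The system in (2) may have infinite entropy and infinite dimension. Theorem B is thus a non-symbolic counterpart of Peng's observation \cite[Section 2]{Peng} that a subshift is sofic exactly when it has a zero-dimensional extension with shadowing.

Section \ref{s5} applies these results to classical systems.

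\begin{theoremC}
\leavevmode
\begin{enumerate}
\item Every $C^1$ structurally stable diffeomorphism of a closed manifold is, on the whole manifold, a factor of an SFT.
\item Every transitive piecewise monotone interval map with shadowing is a factor of an SFT. A transitive unimodal map is a factor of an SFT if and only if it has shadowing or its critical orbit is finite.
\item For Lebesgue almost every $a\in(1+\sqrt5,4]$, the map $x\mapsto ax(1-x)$ on its core is a factor of an SFT.
\item For Lebesgue almost every $s\in(\sqrt2,2)$, the tent map of slope $s$ on its core is a factor of the full shift $\{0,1\}^{\Z}$.
\end{enumerate}
Each of these SFT factors has SFT extensions of entropy arbitrarily close to its own.
\end{theoremC}

In (1), Markov partitions cover only the non-wandering set. In (4), and for almost all non-hyperbolic parameters in (3), the critical orbit is infinite, so there is no finite Markov partition into intervals.

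By a \emph{dynamical system} we mean a continuous surjection $f$ of a nonempty compact metric space $(X,d)$. A \emph{factor map} is a continuous surjection intertwining the dynamics; its domain is an \emph{extension} of its range. Subshifts are two-sided and have finite alphabets, even when $f$ is not invertible. The shift is denoted by $\sigma$ and topological entropy by $h$.

\subsection{Shadowing and Its Variants}
Let $x=(x_i)$ be a sequence in $X$ indexed by an interval of integers. Its \emph{error} at $i$ is $d(f(x_i),x_{i+1})$. It is a \emph{$\delta$-pseudo-orbit} if all its errors are less than $\delta$. An \emph{orbit} is a sequence indexed by $\Z$ all of whose errors vanish. Every point lies on an orbit, and by compactness every orbit lifts to an orbit of any extension. Two sequences $x,z$ are \emph{$\eps$-close} if $d(x_i,z_i)\le\eps$ for all $i$, and \emph{asymptotic} if $d(x_i,z_i)\to0$ as $|i|\to\infty$.

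\begin{definition}
Consider pseudo-orbits indexed by $\Z$. The map $f$ has the property named below if for every $\eps>0$ there is $\delta>0$ for which the corresponding statement holds.
\begin{itemize}
\item \emph{Shadowing}: every $\delta$-pseudo-orbit is $\eps$-close to an orbit.
\item \emph{L-shadowing}: every $\delta$-pseudo-orbit whose errors tend to $0$ as $|i|\to\infty$ is $\eps$-close and asymptotic to one and the same orbit.
\item \emph{Strict periodic shadowing}: for every $p\ge1$, every $\delta$-pseudo-orbit with $x_{i+p}=x_i$ for all $i$ is $\eps$-close to an orbit with $z_{i+p}=z_i$ for all $i$.
\end{itemize}
\end{definition}

A finite pseudo-orbit can be prolonged in both directions without new errors. By compactness, it follows that our definition of shadowing agrees with the one-sided one, and that L-shadowing implies shadowing.

\subsection{Symbolic Extensions and Profinite Markov Shifts}
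An extension which is a subshift is called \emph{symbolic}. Recall that $f$ is \emph{asymptotically $h$-expansive} if the entropy of $f$ on the set $\{y:d(f^ix,f^iy)\le\eps\text{ for all }i\ge0\}$ tends to $0$ with $\eps$, uniformly in $x$.

\begin{theorem}[\cite{BFF}; see {\cite[Chapter 9]{Dow}} for non-invertible maps]\label{thm:bff}
An asymptotically $h$-expansive system has a symbolic extension of the same entropy.
\end{theorem}

For a subshift $Z$, let $Z^{(M)}$ be the SFT of all sequences whose words of length $M$ occur in $Z$. These SFTs decrease to $Z$, and $h(Z^{(M)})\to h(Z)$; see \cite[Section 4.4]{LM}.

\begin{definition}
Let $K$ be a compact zero-dimensional metric space and let $R\subseteq K\times K$ be clopen. The shift on
\[
\Omega_R=\{\omega\in K^{\Z}:(\omega_i,\omega_{i+1})\in R\text{ for all }i\}
\]
is called a \emph{profinite Markov shift}.
\end{definition}

For finite $K$ this is a one-step SFT. Every profinite Markov shift has L-shadowing and strict periodic shadowing. Indeed, if $(\omega^i)_{i\in\Z}$ has sufficiently small errors, then $z=(\omega^i_0)_{i\in\Z}$ belongs to $\Omega_R$, and the distance from $\sigma^iz$ to $\omega^i$ is controlled by the errors at times near $i$.

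\section{Revisiting the L-shadowing Property}\label{s2}

We first put L-shadowing into a finite and uniform shape, and then show that it is forced by the existence of an SFT extension.

Call $(w_i)_{i\in\Z}$ a \emph{$\delta$-broken orbit} if its error at $-1$ is at most $\delta$ and its other errors vanish. The next lemma is a variant of the characterization of L-shadowing by local stable and unstable sets in \cite[Theorem E]{ACCV}.

\begin{lemma}\label{lem:L}
For a system with shadowing, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has L-shadowing.
\item[(ii)] For every $\eps>0$ there is $\delta>0$ such that, for every $\eta>0$, each $\delta$-broken orbit is $\eps$-close to an $\eta$-pseudo-orbit which coincides with it outside a finite set.
\item[(iii)] For every $\eps>0$ there is $\delta>0$ such that, for every $\eta>0$, there are $N\ge1$ and $\theta>0$ with the following property. If $(w_i)_{|i|\le N}$ has error at most $\delta$ at $-1$ and all other errors less than $\theta$, then it is $\eps$-close to an $\eta$-pseudo-orbit $(w'_i)_{|i|\le N}$ with $w'_{\pm N}=w_{\pm N}$.
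\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Let $z$ be an orbit which is $\eps$-close and asymptotic to the broken orbit $w$. For large $t$, the sequence equal to $z$ on $[-t,t]$ and to $w$ elsewhere is an $\eta$-pseudo-orbit.

(ii)$\Rightarrow$(iii). Take $\delta$ from (ii) for $\eps/2$. Suppose that for some $\eta$ and every $N$ there is a counterexample $w^N$ with $\theta=1/N$. A subsequence converges coordinatewise to a $\delta$-broken orbit $w$. Let $w'$ be an $\eta$-pseudo-orbit which is $\eps/2$-close to $w$ and equals $w$ outside $(-t,t)$, where $t\ge1$. For large $N$ in the subsequence, the sequence equal to $w'$ on $[-t,t]$ and to $w^N$ elsewhere is an $\eta$-pseudo-orbit $\eps$-close to $w^N$, with the same endpoints. This is a contradiction.

(iii)$\Rightarrow$(i). Given $\eps$, let $\delta'$ be given by (iii) for $\eps/2$. Choose $\beta\in(0,\eps/2]$ and $\delta>0$ such that
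\begin{equation}\label{eq:const}
\begin{gathered}
\text{every $\delta$-pseudo-orbit is $\beta$-close to an orbit, and}\\
\text{every sequence $\beta$-close to a $\delta$-pseudo-orbit has errors at most $\delta'$.}
\end{gathered}
\end{equation}
Let $x$ be a $\delta$-pseudo-orbit with errors tending to $0$, and let $\eta>0$. Take $N$ and $\theta\le\eta$ from (iii), and take $t>N$ such that the errors of $x$ are less than $\theta$ for $|i|\ge t$. On $[-t,t)$, replace $x$ by a $\beta$-close orbit. The errors are now less than $\theta$, except for two errors of size at most $\delta'$ at $-t-1$ and $t-1$. Apply (iii) on the disjoint intervals of radius $N$ centred at $\pm t$. We obtain an $\eta$-pseudo-orbit which is $\eps$-close to $x$ and equals $x$ outside a finite set.

Now let $\delta_k\to0$ correspond in this way to $2^{-k-1}\eps$, for $k\ge0$. Starting with a $\delta_0$-pseudo-orbit $x^0$ with errors tending to $0$, we obtain $\delta_k$-pseudo-orbits $x^k$ such that $x^{k+1}$ is $2^{-k-1}\eps$-close to $x^k$ and equals it outside a finite set. Their uniform limit is an orbit which is $\eps$-close and asymptotic to $x^0$.
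\end{proof}

The proof of the next theorem is a pumping argument of the kind used for finite automata. A pseudo-orbit which is hard to repair is compared with a much better one that the finite graph cannot distinguish from it.

\begin{theorem}\label{thm:nec}
If $(X,f)$ has shadowing and is a factor of an SFT, then it has L-shadowing.
\end{theorem}

\begin{proof}
Let $\pi:\Sigma\to X$ be the factor map and write $\pi_i=\pi\circ\sigma^i$. Suppose that Lemma \ref{lem:L}(ii) fails for the number $3\eps$. Then there are $(1/n)$-broken orbits $w^n$ and numbers $\kappa_n\in(0,\eps]$ such that no orbit $z$ satisfies
\begin{equation}\label{eq:bad}
\sup_i d(z_i,w^n_i)\le3\eps
\quad\text{and}\quad
\limsup_{|i|\to\infty}d(z_i,w^n_i)\le\kappa_n .
\end{equation}
Indeed, given such a $z$, the sequence equal to $z$ on a long interval and to $w^n$ elsewhere has errors which are as small as we wish when $\kappa_n$ is small.

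Passing to a higher block presentation, assume that $\Sigma$ is a one-step SFT and that $a_0=b_0$ implies $d(\pi a,\pi b)\le\eps$. Choose $a^n,b^n\in\Sigma$ with $\pi_ia^n=w^n_i$ for $i<0$ and $\pi_ib^n=w^n_i$ for $i\ge0$. For $t\ge1$ put
\[
E(n,t)=\{(u_{-t},u_t):u\in\Sigma,\ d(\pi_iu,w^n_i)\le2\eps\text{ for }|i|\le t\},
\]
and call $(a^n_{-t},b^n_t,E(n,t))$ the \emph{type} of $(n,t)$. There are finitely many types. Hence there are a type $\tau$ and an infinite set $\mathcal N$ such that, for each $n\in\mathcal N$, the pair $(n,t)$ has type $\tau$ for infinitely many $t$.

Fix $n\in\mathcal N$ and $s$ such that $(n,s)$ has type $\tau$. Let $\delta$ witness $\kappa_n$-shadowing, and fix $m\in\mathcal N$ with $1/m<\delta$. For $t$ such that $(m,t)$ has type $\tau$, define $a,b\in\Sigma$ by
\[
a_i=\begin{cases}a^n_{i+t-s},&i\le-t,\\ a^m_i,&i\ge-t,\end{cases}
\qquad
b_i=\begin{cases}b^m_i,&i\le t,\\ b^n_{i-t+s},&i\ge t.\end{cases}
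\]
Let $v_i=\pi_ia$ for $i<0$ and $v_i=\pi_ib$ for $i\ge0$. The only error of $v$ is $d(\pi a,\pi b)$. As $t\to\infty$, it tends to $d(\pi a^m,\pi b^m)\le1/m$. Fix $t$ for which it is less than $\delta$. The sequence $v$ is $\eps$-close to $w^m$ on $[-t,t]$. On each of the two remaining half-lines, it is $\eps$-close and asymptotic to the corresponding translate of $w^n$.

By shadowing, there is $c\in\Sigma$ such that $(\pi_ic)$ is $\kappa_n$-close to $v$. Then $(c_{-t},c_t)\in E(m,t)=E(n,s)$. So there is $u\in\Sigma$ with $u_{-s}=c_{-t}$ and $u_s=c_t$ whose image is $2\eps$-close to $w^n$ on $[-s,s]$. Define $c'\in\Sigma$ by
\[
c'_i=c_{i-t+s}\ \ (i\le-s),\qquad c'_i=u_i\ \ (|i|\le s),\qquad c'_i=c_{i+t-s}\ \ (i\ge s).
\]
The orbit $z_i=\pi_ic'$ is within $\eps+2\eps$ of $w^n$ on $[-s,s]$, and within $\eps+\kappa_n+\eps$ of it elsewhere. Its two ends are asymptotic to translates of $(\pi_ic)$. Thus $z$ satisfies \eqref{eq:bad}, a contradiction.
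\end{proof}

\section{Equivariant Shadowing and SFT Extensions}\label{s3}

In Bowen's argument, expansivity makes the tracing orbit unique, so that it depends continuously and equivariantly on the pseudo-orbit. Without uniqueness we have to make a selection. We do so by successive approximation, as in Michael's selection theorem, and each approximation is a sliding block code. Continuous tracing maps on the space of all pseudo-orbits are studied by Artigue \cite{Art}; here only zero-dimensional families of pseudo-orbits are needed.

Throughout this section, $(X,f)$ has L-shadowing and strict periodic shadowing. We begin with a form of Krieger's marker lemma \cite{Kri}.

\begin{lemma}\label{lem:marker}
Let $U$ be a clopen subset of a subshift which contains no periodic point of period at most $M$. Then there is a clopen set $F\subseteq U$ such that $F\cap\sigma^jF=\varnothing$ for $1\le j\le M$ and $U\subseteq\bigcup_{|j|\le M}\sigma^jF$.
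\end{lemma}

\begin{proof}
Partition $U$ into clopen sets $U_1,\dots,U_r$ with $U_k\cap\sigma^jU_k=\varnothing$ for $1\le j\le M$. Put $F_k=U_k\setminus\bigcup_{l<k}\bigcup_{|j|\le M}\sigma^jF_l$ and $F=\bigcup_kF_k$.
\end{proof}

For a finite set $A\subseteq X$, let $\Sigma_\delta(A)\subseteq A^{\Z}$ be the SFT of $\delta$-pseudo-orbits with values in $A$.

\begin{lemma}\label{lem:code}
For every $\eps>0$ there is $\delta>0$ such that, for every $\eta>0$, there is $\theta>0$ with the following property. For each finite $A\subseteq X$ there is a sliding block code $\Phi$ on $\Sigma_\delta(A)$, with symbols in a finite subset of $X$, such that
\begin{enumerate}
\item[(a)] $\Phi(a)$ is an $\eta$-pseudo-orbit which is $\eps$-close to $a$;
\item[(b)] $\Phi(a)=a$ whenever $a$ is a $\theta$-pseudo-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta',\beta,\delta$ as in \eqref{eq:const}, with $\delta$ also witnessing strict periodic $\beta$-shadowing. Given $\eta$, take $N$ and $\theta<\min\{\delta,\eta\}$ from Lemma \ref{lem:L}(iii) for $\eps/2$ and $\delta'$. Put $M=2N$.

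Let $Z_0=\Sigma_\theta(A)$. Let $Z_1,\dots,Z_r$ be the periodic $\sigma$-orbits in $\Sigma_\delta(A)\setminus Z_0$ of period at most $M$. By strict periodic shadowing, we can assign to each $a\in Z_1\cup\dots\cup Z_r$ a $\beta$-close orbit $z(a)$ of $f$ in such a way that $z(\sigma a)=\sigma z(a)$. Choose $L>M$ so large that each word of length $2L$ occurs in at most one $Z_j$, and determines the point of $Z_j$ starting with it if $j\ge1$.

Let $U$ be the set of $a\in\Sigma_\delta(A)$ such that $a_{[-L,L]}$ occurs in none of the $Z_j$. It contains no point of period at most $M$. Take $F$ from Lemma \ref{lem:marker}, and call $i$ a \emph{marker} of $a$ if $\sigma^ia\in F$. Markers are more than $M$ apart. They cut $\Z$ into \emph{gaps} $[s,t)$, where $s$ or $t$ may be infinite. We define a sequence $b$ on each gap.

If $t-s\le2M+1$, let $b_{[s,t)}$ be an orbit segment $\beta$-close to $a_{[s,t)}$, chosen once and for all for each word.

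Otherwise, the integers $i$ with $s+M<i<t-M$ form a nonempty interval $J$, and $\sigma^ia\notin U$ for $i\in J$. So each word $a_{[i-L,i+L]}$ with $i\in J$ occurs in some $Z_j$. Consecutive words overlap in $2L$ symbols, so $j$ does not depend on $i$. These words cover the gap. If $j=0$, then $a$ is a $\theta$-pseudo-orbit on the gap, and we put $b=a$ there. If $j\ge1$, then all these words belong to one point $a'\in Z_j$, and we put $b=z(a')$ on the gap.

The map $a\mapsto b$ is a sliding block code. Indeed, the markers within distance $2M+1$ of a position decide which case applies to its gap. In the second case there is an element of $J$ within distance $M+1$, and the word around it determines $j$ and $a'$.

The sequence $b$ is $\beta$-close to $a$. Its errors are less than $\theta$, except at the indices $s-1$ with $s$ a marker, where they are at most $\delta'$. The intervals $[s-N,s+N]$ around the markers are pairwise disjoint. On each of them, modify $b$ by Lemma \ref{lem:L}(iii), using a fixed choice for each of the finitely many possible words. The result $\Phi(a)$ satisfies (a). A point of $Z_0$ has no markers, which gives (b).
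\end{proof}

Let $T$ be a homeomorphism of a compact metric space $W$. The \emph{defect} of a continuous map $\varphi:W\to X$ is
\[
\df(\varphi)=\max_{w\in W}d(f(\varphi(w)),\varphi(Tw)).
\]

\begin{theorem}\label{thm:ext}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $T$ be a homeomorphism of a compact zero-dimensional metric space $W$, and let $Z=T(Z)$ be a closed subset. Let $\varphi:W\to X$ be continuous, with $\df(\varphi)<\delta$ and with $f\circ\varphi=\varphi\circ T$ on $Z$. Then there is a continuous map $\psi:W\to X$ such that
\[
f\circ\psi=\psi\circ T,\qquad \psi|_Z=\varphi|_Z,\qquad \sup_w d(\psi(w),\varphi(w))\le\eps .
\]
\end{theorem}

\begin{proof}
Put $\eps_k=2^{-k-2}\eps$, and let $\delta_k$ be given by Lemma \ref{lem:code} for $\eps_k$. We may assume $\delta_k\to0$. Let $\delta=\delta_0$ and $\varphi_0=\varphi$. Suppose that $\varphi_k$ is continuous, equals $\varphi$ on $Z$, and has defect less than $\delta_k$. Let $\theta$ be given by the lemma for $\eta=\delta_{k+1}/2$.

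Since $W$ is zero-dimensional, for any $\kappa>0$ there is a locally constant map $\alpha:W\to X$ within $\kappa$ of $\varphi_k$. Let $A$ be its finite range. Take $\kappa\le\eps_k$ so small that
\begin{itemize}
\item $a(w)=(\alpha(T^iw))_{i\in\Z}$ lies in $\Sigma_{\delta_k}(A)$ for all $w\in W$, and is a $\theta$-pseudo-orbit for $w\in Z$;
\item every continuous map within $\kappa$ of a map of defect less than $\eta$ has defect less than $\delta_{k+1}$.
\end{itemize}
Put $\chi(w)=\Phi(a(w))_0$. The map $\chi$ is locally constant, has defect less than $\eta$, is within $\eps_k$ of $\alpha$, and equals $\alpha$ on $Z$. Define $\varphi_{k+1}$ to be $\varphi_k$ on the clopen set $\{\chi=\alpha\}$ and $\chi$ elsewhere. Then $\varphi_{k+1}$ is continuous and equals $\varphi$ on $Z$. It is within $\kappa$ of $\chi$, so its defect is less than $\delta_{k+1}$. It is also within $2\eps_k$ of $\varphi_k$. The uniform limit $\psi$ of the maps $\varphi_k$ has the required properties.
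\end{proof}

\begin{corollary}\label{cor:ext}
\leavevmode
\begin{enumerate}
\item[(a)] $(X,f)$ is a factor of a profinite Markov shift.
\item[(b)] Every factor map $\rho$ from a subshift $Z$ onto $X$ extends to a factor map $Z^{(M)}\to X$ for all large $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\delta$ be given by Theorem \ref{thm:ext} for $\eps=1$.

(a) Take a continuous surjection $q$ from the Cantor set $K$ onto $X$. Choose a clopen set $R$ with
\[
\{(k,k'):f(qk)=qk'\}\subseteq R\subseteq\{(k,k'):d(f(qk),qk')<\delta\}.
\]
Apply the theorem to $W=\Omega_R$, to $\varphi(\omega)=q(\omega_0)$, and to the set $Z$ of those $\omega$ for which $(q\omega_i)_i$ is an orbit. Since $\varphi(Z)=X$, the map $\psi$ is onto.

(b) A nonempty closed subset of a compact zero-dimensional metric space is a retract. So $\rho$ extends to a continuous map $\varphi$ on the full shift containing $Z$. By compactness, the restriction of $\varphi$ to $Z^{(M)}$ has defect less than $\delta$ for large $M$, and the theorem applies.
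\end{proof}

Theorem A follows from Theorem \ref{thm:nec} and Corollary \ref{cor:ext}(b). In the mixing case the SFT can be prescribed, as in Boyle's lower entropy factor theorem \cite{Boy}.

\begin{corollary}\label{cor:mix}
Suppose in addition that $f$ is topologically mixing and has a fixed point. Then $(X,f)$ is a factor of every mixing SFT $S$ with $h(S)>\hs(f)$.
\end{corollary}

\begin{proof}
Let $\rho:Z\to X$ be a symbolic extension with $h(Z)<h(S)$. After taking the product with a Sturmian shift, we may assume that $Z$ has no periodic points. By Krieger's embedding theorem \cite{Kri}, such a subshift embeds in $S$, so we assume $Z\subseteq S$.

Let $\delta$ be given by Theorem \ref{thm:ext} for $\eps=1$. Choose $\kappa>0$ such that moving the terms of any sequence by at most $\kappa$ changes its errors by less than $\delta/2$. Let $A$ be a finite set which contains a fixed point of $f$ and meets every open ball of radius $\kappa$. Since $f$ is mixing, any two elements of $A$ are joined by $\delta/2$-pseudo-orbits in $A$ of all large lengths. So $\Gamma=\Sigma_{\delta/2}(A)$ is a mixing SFT with a fixed point.

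A locally constant map $\alpha:Z\to A$ with $d(\alpha,\rho)<\kappa$ induces a sliding block code $Z\to\Gamma$. By Boyle's extension lemma \cite{Boy}, a code from a subshift of $S$ into a mixing SFT with a fixed point extends to $S$. Let $\chi:S\to A$ be the zeroth coordinate of this extension. Let $\bar\rho:S\to X$ be a continuous extension of $\rho$, and let $V$ be a clopen neighbourhood of $Z$ on which $d(\bar\rho,\chi)<\kappa$. The map equal to $\bar\rho$ on $V$ and to $\chi$ elsewhere has defect less than $\delta$. Theorem \ref{thm:ext} gives a factor map $S\to X$ extending $\rho$.
\end{proof}

\section{Reduction to a Finite Alphabet}\label{s4}

We now drop all shadowing assumptions on $(X,f)$. Suppose that it has a symbolic extension and a profinite Markov extension $\Omega$. We shall enrich the symbolic extension by recording, at sparse markers, some information about a corresponding point of $\Omega$. This information allows pieces of $\Omega$ to be concatenated.

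Replacing long blocks by chosen representatives with the same end states goes back to Marcus, Petersen and Williams \cite{MPW}. Here it is done at infinitely many scales, using a decomposition of Whitney type. The resulting map into $\Omega$ is defined only outside the subshift and need not extend to it, but its projection to $X$ does.

\begin{theorem}\label{thm:finite}
Let $\rho_0:Z_0\to X$ be a symbolic extension, and let $\pi:\Omega\to X$ be a factor map from a profinite Markov shift $\Omega=\Omega_R$. Then for every $\eps>0$, the system $(X,f)$ is a factor of an SFT of entropy less than $h(Z_0)+\eps$.
\end{theorem}

\begin{proof}
Choose finite clopen partitions $\mathcal P_1,\mathcal P_2,\dots$ of $\Omega$, each refining the previous one, with mesh tending to $0$. Since $R$ is clopen, we may assume that
\begin{equation}\label{eq:glue}
(\omega_{-1},\omega'_0)\in R\quad\text{whenever $\omega,\omega'$ lie in the same member of $\mathcal P_1$.}
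\end{equation}
Choose integers $N_1<N_2<\cdots$ such that $N_k$ divides $N_{k+1}$ and
\[
\sum_kN_k^{-1}\log|\mathcal P_k|<\eps .
\]

Let $\Lambda_k$ be the subshift over $\mathcal P_k\cup\{*\}$ in which the positions not carrying $*$ form a coset of $N_k\Z$. Its entropy is $N_k^{-1}\log|\mathcal P_k|$. As these entropies are summable, $\prod_k\Lambda_k$ is asymptotically $h$-expansive. By Theorem \ref{thm:bff}, there is a subshift $Z_1$ with $h(Z_1)<\eps$ and a factor map $(\lambda^k)_k:Z_1\to\prod_k\Lambda_k$.

For $z=(z^0,z^1)\in Z_0\times Z_1$, write $\rho(z)=\rho_0(z^0)$ and $\lambda^k(z)=\lambda^k(z^1)$. Call $i$ a \emph{$k$-marker} of $z$ if $\lambda^k(z)_i\ne*$. Call $\omega\in\Omega$ a \emph{witness} for $z$ if
\begin{itemize}
\item $\pi(\sigma^i\omega)=\rho(\sigma^iz)$ for all $i\in\Z$;
\item $\sigma^i\omega\in\lambda^k(z)_i$ for every $k$ and every $k$-marker $i$ of $z$.
\end{itemize}
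Let $Z$ be the set of those $z$ which have a witness and in which, for all $k$, every $(k+1)$-marker is a $k$-marker. By compactness $Z$ is a subshift, and $h(Z)<h(Z_0)+\eps$. Moreover $\rho(Z)=X$. To see this, lift an orbit of $f$ to both $Z_0$ and $\Omega$, place the $k$-markers on $N_k\Z$, and read their labels from the lift in $\Omega$.

Choose $r_1<r_2<\cdots$ such that, for $z\in Z$, the word $z_{[i-r_k,i+r_k]}$ determines $\lambda^j(z)_i$ for all $j\le k$. Let $\Sigma=Z^{(M)}$, where $M>4N_1+2r_1$ is so large that $h(\Sigma)<h(Z_0)+\eps$. We shall extend $\rho|_Z$ to $\Sigma$.

For an interval $B=[s,s+N_k)$ put $B^+=[s-N_k-r_k,\,s+2N_k+r_k]$. We say that $B$ is a \emph{block of level $k$} of $y\in\Sigma$ if some $z\in Z$ has a $k$-marker at $s$ and agrees with $y$ on $B^+$. Such a $z$ \emph{supports} $B$. By the choice of $M$, every integer lies in a block of level $1$.

\begin{claim}\label{c1}
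For $y\in\Sigma\setminus Z$, the maximal blocks partition $\Z$. The maximal block containing a given integer depends locally constantly on $y\in\Sigma\setminus Z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
Suppose that a block $B'=[s',s'+N_j)$ meets a block $B=[s,s+N_k)$, where $j\le k$. Let $z'$ and $z$ support them. Both agree with $y$ on $[s'-r_j,s'+r_j]$, so $s'$ is a $j$-marker of $z$. So are $s$ and $s+N_k$, and hence $B'\subseteq B$. Thus blocks are nested or disjoint.

Some word $y_{[-m,m]}$ does not occur in $Z$. A block of level $k$ containing $i$ therefore has $r_k<m+|i|$, and the same bound holds for all points near $y$. Whether a given interval is a block depends on finitely many coordinates. Both assertions follow.
\end{proof}

For each $k$, consider the words $u$ which appear on $[0,N_k)^+$ in a point of $Z$ with a $k$-marker at $0$. For each such $u$, fix one such point $z^u$ and a witness $\omega^u$ for it. Let $y\in\Sigma\setminus Z$, and let $B$ be a maximal block of $y$, starting at $s$, with word $u$ on $B^+$. Put $z^B=\sigma^{-s}z^u$ and $\omega^B=\sigma^{-s}\omega^u$. Then $z^B$ supports $B$, and $\omega^B$ is a witness for $z^B$. Define
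\[
\Psi(y)_i=\omega^B_i\qquad\text{for $i$ in the maximal block $B$.}
\]

Let $B=[s,t)$ and $B'=[t,t')$ be adjacent maximal blocks, and let $j$ be the smaller of their levels. Both $z^B$ and $z^{B'}$ have a $j$-marker at $t$ and agree with $y$ on $[t-r_j,t+r_j]$. So they have the same label there, and
\begin{equation}\label{eq:adj}
\sigma^t\omega^B\text{ and }\sigma^t\omega^{B'}\text{ lie in the same member of }\mathcal P_j .
\end{equation}
By \eqref{eq:glue}, $\Psi(y)\in\Omega$. The map $\Psi:\Sigma\setminus Z\to\Omega$ commutes with the shift, and it is continuous by Claim \ref{c1}.

Define $\psi:\Sigma\to X$ to be $\rho$ on $Z$ and $\pi\circ\Psi$ on $\Sigma\setminus Z$. It is onto and intertwines $\sigma$ with $f$. The next claim shows that it is continuous, which completes the proof.

\begin{claim}\label{c2}
If $y^n\in\Sigma\setminus Z$ and $y^n\to z\in Z$, then $\pi(\Psi(y^n))\to\rho(z)$.
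\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Each interval between consecutive $k$-markers of $z$ is a block of $y^n$ for large $n$. Hence, for every fixed $i$, the level of the maximal block of $y^n$ containing $i$ tends to infinity. Let $B_n$ be the maximal block of $y^n$ containing $0$. Since $z^{B_n}$ agrees with $y^n$ on $B_n^+$, we have $z^{B_n}\to z$.

Fix $i$. For large $n$, either $i\in B_n$, or $i$ lies in an adjacent maximal block which meets $B_n$ at a junction $t$ with $|t|\le|i|$. In the first case $\Psi(y^n)_i=\omega^{B_n}_i$. In the second, \eqref{eq:adj} holds with $j\to\infty$, so the distance between these two symbols tends to $0$. Thus the distance between $\Psi(y^n)$ and $\omega^{B_n}$ tends to $0$. Since $\pi$ is uniformly continuous and $\pi(\omega^{B_n})=\rho(z^{B_n})\to\rho(z)$, the claim follows.
\end{proof}
\end{proof}

\begin{proof}[Proof of Theorem B]
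An SFT is a subshift with L-shadowing and strict periodic shadowing, so (1) and (2) are necessary. Conversely, (2) and Corollary \ref{cor:ext}(a) show that $(X,f)$ is a factor of a profinite Markov shift. Theorem \ref{thm:finite} then gives SFT extensions with entropy arbitrarily close to $\hs(f)$. No SFT extension has smaller entropy than $\hs(f)$, by definition.
\end{proof}

\section{Diffeomorphisms and Interval Maps}\label{s5}

In this section we prove Theorem C. All systems occurring in it are asymptotically $h$-expansive, by Proposition \ref{prop:cr} below for diffeomorphisms and by Misiurewicz and Szlenk \cite{MS} for piecewise monotone maps. By Theorem \ref{thm:bff} they have symbolic extensions with $\hs(f)=h(f)$. The final assertion of Theorem C will therefore follow from Theorem B.

\subsection{Systems with Expansive Recurrence}
Let $\CR(f)$ be the chain recurrent set. We say that $f$ is \emph{expansive on $\CR(f)$} if there is $e>0$ such that any two $e$-close orbits in $\CR(f)$ coincide. For homeomorphisms, the assertion on L-shadowing below is due to \cite{ACCV}.

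\begin{proposition}\label{prop:cr}
Let $f$ have shadowing and be expansive on $\CR(f)$. Then $f$ has L-shadowing and strict periodic shadowing, and it is asymptotically $h$-expansive. Hence it is a factor of an SFT.
\end{proposition}

\begin{proof}
If the errors of $x$ tend to $0$, then every coordinatewise limit of $\sigma^{t_n}x$ with $|t_n|\to\infty$ is an orbit in $\CR(f)$. So any two $e$-close sequences with errors tending to $0$ are asymptotic. Together with shadowing, this gives L-shadowing.

Let $x$ be a $p$-periodic pseudo-orbit which is $\eps$-close to an orbit $z$, where $\eps\le e/2$. A limit $z'$ of $\sigma^{pt_n}z$, with $t_n\to\infty$, lies in $\CR(f)$. Both $z'$ and $\sigma^pz'$ are $\eps$-close to $x$, so they are equal. This gives strict periodic shadowing.

Finally, fix $x\in X$ and let $G=\{y:d(f^ix,f^iy)\le e\text{ for all }i\ge0\}$. If the diameters of $f^n(G)$ did not tend to $0$, then passing to limits would give two distinct $e$-close orbits $u,v$, with $u$ contained in the $\omega$-limit set of $x$. By the first paragraph, $v$ is asymptotic to $u$. Since $\omega$-limit sets are chain transitive, $v$ lies in $\CR(f)$, which contradicts expansivity. So the diameters tend to $0$, and $f$ has zero entropy on $G$. The last assertion follows from Theorem \ref{thm:bff} and Theorem A.
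\end{proof}

A $C^1$ structurally stable diffeomorphism satisfies Axiom A and strong transversality \cite{Man}. It therefore has shadowing \cite[Chapter 2]{Pil}, and its chain recurrent set is hyperbolic, hence expansive. This proves Theorem C(1).

\subsection{Piecewise Monotone Maps}
For interval maps the periodic hypothesis in Theorem A is automatic.

\begin{lemma}\label{lem:per}
An interval map with shadowing has strict periodic shadowing.
\end{lemma}

\begin{proof}
Let $x$ be a $p$-periodic pseudo-orbit which is $\eps$-close to an orbit. Let $J_i$ be the set of last terms of those error-free sequences $(z_j)_{j\le i}$ which are $\eps$-close to $(x_j)_{j\le i}$. The analogous set for sequences indexed by $[i-m,i]$ is a compact interval, and $J_i$ is the decreasing intersection of these intervals. So $J_i$ is a nonempty compact interval, $J_{i+p}=J_i$, and $J_{i+1}\subseteq f(J_i)$. By the usual lemma on loops of intervals, there is $z=f^p(z)$ with $f^i(z)\in J_i$ for all $i\ge0$.
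\end{proof}

For the rest of this subsection, $f$ is a continuous surjection of $I=[0,1]$ with finitely many laps of strict monotonicity. We assume that $f$ is \emph{sensitive}: there is $\eps_0>0$ such that every nondegenerate interval has an iterate longer than $\eps_0$. Transitive interval maps are sensitive. Let $C$ consist of $0$, $1$ and the turning points. Sensitivity rules out homtervals \cite[Section II.3]{MvS}, so the points having an iterate in $C$ are dense.

Write $B(x,r)$ for the closed ball in $I$. A small neighbourhood of $c\in C$ is mapped to one side of $f(c)$. Hence for each $\ell>0$ there is $r(\ell)>0$ such that, for intervals $J$,
\begin{equation}\label{eq:fold}
c\in C\cap J,\quad |J|\ge\ell\quad\Longrightarrow\quad f(J)\supseteq f(B(c,r(\ell))).
\end{equation}
Given a nondegenerate closed interval $J$ with $x\in J\subseteq B(x,\eps)$, define its \emph{$\eps$-images along $x$} by
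\[
J_0=J,\qquad J_{n+1}=f(J_n)\cap B(f^{n+1}x,\eps).
\]
These are nondegenerate intervals, and $J_n$ consists of the points $f^nz$ such that $z\in J$ and $|f^iz-f^ix|\le\eps$ for $0\le i\le n$. For $J=B(x,\eps)$ we denote them by $D_n(x,\eps)$.

\begin{definition}
A point $c\in C$ is \emph{obstructed} if $f^nc\notin C$ for all $n\ge1$ and, for some $\eps>0$, the point $f^nc$ is an endpoint of $D_n(c,\eps)$ for all $n\ge1$.
\end{definition}

The absence of obstructed points is a form of the linking condition of Coven, Kan and Yorke \cite{CKY} and Chen \cite{Chen}, which characterizes shadowing for maps of constant slope. Good, Oprocha and Puljiz \cite{GOP} derived one-sided s-limit shadowing from that condition. The covering argument below is modelled on theirs.

\begin{lemma}\label{lem:grow}
For $0<\eps<\eps_0/2$ there is $\ell(\eps)>0$ such that, for any $x$ and $J$ as above, $|J_n|\ge\ell(\eps)$ for all large $n$.
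\end{lemma}

\begin{proof}
By sensitivity and compactness, there is $L$ such that every interval $H$ of length at least $\eps$ has $|f^jH|>2\eps$ for some $1\le j\le L$. Call $n\ge1$ a cut if $J_n\ne f(J_{n-1})$. At a cut we have $|J_n|\ge\eps$. By sensitivity there is a cut, and each cut is followed by another within $L$ steps. So we may take $\ell(\eps)=\min\{|f^jH|:|H|\ge\eps,\ 0\le j\le L\}$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that no point of $C$ is obstructed, and let $0<\eps<\eps_0/2$. There is $\gamma\in(0,\eps]$ such that, for all $x\in I$ and $0<r\le\eps$, the $\eps$-images $J_n$ of $B(x,r)$ along $x$ satisfy
\[
f(J_n)\supseteq f(B(f^nx,\gamma))\quad\text{for some }n\ge1 .
\]
\end{lemma}

\begin{proof}
Put $r_0=\min\{r(\ell(\eps)),\eps/2\}$. For each $c\in C$ there is $n_c\ge1$ such that $f^{n_c}c$ lies in $C$ or in the interior of $D_{n_c}(c,r_0)$. In either case, using \eqref{eq:fold} in the first, there is $\gamma_c>0$ with
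\[
f(D_{n_c}(c,r_0))\supseteq f(B(f^{n_c}c,\gamma_c)).
\]
Choose $\beta\in(0,\eps]$ such that, for $c\in C$, the inequality $|y-c|\le\beta$ implies $|f^iy-f^ic|\le\frac12\min\{\eps,\gamma_c\}$ for $0\le i\le n_c$. Let $\gamma$ be the least of the numbers $\eps$, $\ell(\beta)$ and $\gamma_c/2$. Write $x_n=f^nx$.

Suppose first that for some $n$ we have $|J_n|\ge\ell(\eps)$ and $J_n\cap B(x_n,\beta)$ contains a point $c\in C$. By \eqref{eq:fold}, $f(J_n)\supseteq f(B(c,r_0))$. By induction, $J_{n+i}\supseteq D_i(c,r_0)$ for $1\le i\le n_c$. So the conclusion holds at time $n+n_c$.

Otherwise, by Lemma \ref{lem:grow}, the interval $J_n\cap B(x_n,\beta)$ misses $C$ for all large $n$. We claim that $x_n$ is interior to $J_n$ for all large $n$. Note that this property passes from $n$ to $n+1$ whenever $x_n\notin C$. So the claim is clear if no $x_n$ lies in $C$. If not, let $c=x_k$ be the last one that does. By \eqref{eq:fold}, there is $r'>0$ with $J_{k+i}\supseteq D_i(c,r')$ for all $i\ge1$. Since $c$ is not obstructed, the claim follows.

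Fix a large $n$, and split $J_n\cap B(x_n,\beta)$ at $x_n$ into two nondegenerate intervals. Their $\beta$-images along $x_n$ lie in the intervals $J_m\cap B(x_m,\beta)$, $m\ge n$, on which $f$ is monotone. So they stay on opposite sides of $x_m$. By Lemma \ref{lem:grow}, both eventually have length at least $\ell(\beta)$, and then $J_m\supseteq B(x_m,\gamma)$.
\end{proof}

\begin{theorem}\label{thm:pm}
Let $f$ be a sensitive piecewise monotone surjection of $I$.
\begin{enumerate}
\item[(a)] If no point of $C$ is obstructed, then $f$ has L-shadowing and is a factor of an SFT.
\item[(b)] If some point of $C$ is obstructed, then $f$ does not have shadowing. If this point has an infinite orbit, then $f$ is not a factor of any system with shadowing.
\item[(c)] The forward orbit of an obstructed point is nowhere dense.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $\eps$ and $\gamma$ as in Lemma \ref{lem:cover}. For $0<r\le\eps$ there are $L(r)$ and $\delta(r)>0$ such that the following holds for every $\delta(r)$-pseudo-orbit $(x_i)_{i\ge0}$ and some $n$ with $1\le n\le L(r)$:
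\begin{equation}\label{eq:pull}
\begin{gathered}
\text{for each $y\in B(x_n,\gamma/2)$ there is $z\in B(x_0,r)$ with}\\
f^{n+1}z=fy\quad\text{and}\quad|f^iz-x_i|\le2\eps\text{ for }0\le i\le n .
\end{gathered}
\end{equation}
Indeed, for each $x$ take $n$ from the lemma with radius $r/2$. Pseudo-orbits with small errors which start near $x$ stay within $\frac12\min\{r,\gamma\}$ of its iterates up to time $n$, so they satisfy \eqref{eq:pull}. Now use the compactness of $I$.

Given a $\delta(\gamma/2)$-pseudo-orbit, apply \eqref{eq:pull} repeatedly with $r=\gamma/2$ to obtain times $0=n_0<n_1<\cdots$. Start with $y=x_{n_k}$ and pull back through $n_{k-1},\dots,n_0$. This gives a point whose iterates are within $2\eps$ of the pseudo-orbit up to time $n_k$, and whose iterate at time $n_k+1$ is $f(x_{n_k})$. In particular, $f$ has shadowing.

Next, let $w$ be a $\delta$-broken orbit with $\delta<\delta(\gamma/2)$, and let $\eta>0$. Take $r<\min\{\eta,\eps\}$ and start at the time $n_0=-L(r)-1$. Use \eqref{eq:pull} with radius $r$ for the first step, which involves no error of $w$. Use radius $\gamma/2$ for the later steps, until a time $n_k\ge0$ is reached. Pulling back gives a forward orbit which starts within $r$ of $w_{n_0}$, stays within $2\eps$ of $w$, and equals $w$ after time $n_k$. Preceding it by the past of $w$, we obtain Lemma \ref{lem:L}(ii). Hence $f$ has L-shadowing. By Lemma \ref{lem:per} and Theorem A, it is a factor of an SFT.

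\medskip
For (b) and (c), let $c$ be obstructed at a scale $\eps$, which we may take less than $\eps_0/2$. Write $c_n=f^nc$ and $D_n=D_n(c,\eps)$. By Lemma \ref{lem:grow}, all $D_n$ have length at least some $\ell>0$. Fix $0<\beta<\min\{\eps,\ell,r(\ell)\}$, and put $H_n=D_n\cap B(c_n,\beta)$ for $n\ge1$. This is an interval of length $\beta$ with endpoint $c_n$.

The interval $H_n$ misses $C$. For if it contained $c'\in C$, then $f(D_n)\supseteq f(B(c',r(\ell)))$ by \eqref{eq:fold}. Since $c_n\notin C$ is interior to that ball, $c_{n+1}$ would be interior to $D_{n+1}$. So $f$ is monotone on $H_n$, and $f(H_n)\cap B(c_{n+1},\beta)\subseteq H_{n+1}$. We record two facts, valid for $n\ge1$.
\begin{enumerate}
\item[(H1)] If $|f^iz-c_i|\le\beta$ for $0\le i\le n$, then $f^nz\in H_n$.
\item[(H2)] If $y\in H_n\setminus\{c_n\}$, then $|f^iy-c_{n+i}|>\beta$ for some $i\ge0$.
\end{enumerate}
The first holds by definition. If the second failed, then $f^i$ would map the interval between $y$ and $c_n$ into $H_{n+i}$ for every $i$, contrary to sensitivity.

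(b) Suppose that the orbit of $c$ is infinite, and that $f$ is a factor of a system $(Y,g)$ with shadowing. Let $\tilde c\in Y$ be a preimage of $c$. There are distinct $n,m\ge1$ such that $g^n\tilde c$ and $g^m\tilde c$ are as close as we wish, and $H_n,H_m$ lie on the same side of $c_n,c_m$ respectively. Say they lie on the left, the other case being symmetric. Label the indices so that $c_n<c_m$.

Follow $\tilde c$ for $n$ steps and then jump to $g^m\tilde c$. Shadowing this pseudo-orbit in $Y$ and projecting, we find $z\in I$ with
\[
|f^iz-c_i|\le\beta\quad(0\le i\le n),\qquad|f^{n+i}z-c_{m+i}|\le\beta\quad(i\ge0).
\]
By (H1), $f^nz\le c_n<c_m$. So $f^nz\in H_m\setminus\{c_m\}$, contradicting (H2).

Suppose now that the orbit of $c$ is finite. Choose $\beta'\in(0,\beta/2]$ such that, for all $n\ge1$, the ball $B(c_n,\beta')$ misses $C$ and is mapped into $B(c_{n+1},\beta/2)$. Take $y\ne c_1$ close to $c_1$, on the side opposite to $H_1$. By sensitivity, there is a first $k$ with $|f^ky-c_{k+1}|>\beta'$. The point $f^ky$ lies on the side opposite to $H_{k+1}$. If the iterates of a point $z$ were $\beta'$-close to $c,y,fy,\dots,f^ky$, then (H1) would give $f^{k+1}z\in H_{k+1}$. This is impossible, since $H_{k+1}$ is more than $\beta'$ away from $f^ky$. So $f$ does not have shadowing.

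(c) Let $f^ku\in C$. If $c_n$ is close enough to $u$, then $u\notin H_n$, since otherwise $f^ku\in H_{n+k}$. Let $V_u$ be an open interval around $u$, shorter than $\beta$, such that $c_n\in V_u$ implies $u\notin H_n$. Suppose that the orbit of $c$ is dense in an open interval $J$. Choose $u\in J$ and $u'\in J\cap V_u$ with $u<u'$, both having an iterate in $C$. Some $c_n$ lies in $(u,u')\cap V_{u'}$. Then $H_n$ contains neither $u$ nor $u'$, although it has length $\beta>u'-u$. This is a contradiction.
\end{proof}

\subsection{Unimodal Maps}
We normalize a unimodal map on its core so that the turning point $c$ satisfies $f(c)=1$ and $f(1)=0$. Every transitive unimodal map has this form, up to reflection.

\begin{corollary}\label{cor:uni}
A sensitive unimodal map is a factor of an SFT if and only if it has shadowing or its critical orbit is finite. If the critical orbit is dense in some interval, then the map has L-shadowing and is a factor of an SFT.
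\end{corollary}

\begin{proof}
Only $0=f^2(c)$ can be obstructed. If the critical orbit is infinite, everything follows from Theorem \ref{thm:pm}. If it is finite, it cuts $I$ into a Markov partition. Since the points having an iterate in $C$ are dense, each infinite path in the transition graph determines one point. As $f$ is onto, this gives a factor map from the two-sided SFT of the graph.
\end{proof}

\begin{proof}[Proof of Theorem C(2)--(4)]
Part (2) follows from Theorem \ref{thm:pm} and Corollary \ref{cor:uni}.

For $s\in(\sqrt2,2)$, the tent map on its core is mixing, has a fixed point, and has entropy $\log s<\log2$. For almost every $s$ its critical orbit is dense, by Brucks and Misiurewicz \cite{BM}. So (4) follows from Corollary \ref{cor:uni}, Lemma \ref{lem:per} and Corollary \ref{cor:mix}.

For (3), we use Lyubich's theorem \cite{Lyu}: almost every quadratic map either has an attracting cycle, or is finitely renormalizable and has an absolutely continuous invariant probability measure. In the second case, the support of the measure is a transitive cycle of intervals which every open interval eventually meets in an interval, so the map is sensitive; see \cite{MvS}. By Avila and Moreira \cite{AM}, for almost every such parameter the critical orbit is equidistributed with respect to this measure. It is then dense in an interval, and Corollary \ref{cor:uni} applies.

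In the first case, the critical point and both endpoints of the core lie in the basin of the cycle. The complement $\Lambda$ of the basin is a compact uniformly expanding set \cite[Chapter III]{MvS}. The chain recurrent set lies in the union of $\Lambda$ and the cycle, so $f$ is expansive on it. The map also has shadowing, by the following standard argument. The initial part of a pseudo-orbit which stays in a small fixed neighbourhood of $\Lambda$ is traced by pulling back its last point along contracting inverse branches. After leaving that neighbourhood, the pseudo-orbit and the tracing orbit reach a contracting neighbourhood of the cycle in bounded time, and they remain close there. So Proposition \ref{prop:cr} applies.
\end{proof}

For example, if the critical orbit of a tent map is infinite and does not accumulate on $c$, then $0$ is obstructed. Such a map has a symbolic extension of the same entropy, but no extension with shadowing.

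\section{Final Comments}

\subsection{The role of the hypotheses}
Among systems with shadowing, no two of the three other properties in Theorem A suffice to give an SFT extension.

\begin{example}
The full shift over the Cantor set has L-shadowing and strict periodic shadowing, but no symbolic extension, because its entropy is infinite.

The identity on the Cantor set has shadowing, strict periodic shadowing and a symbolic extension. It does not have L-shadowing, since no orbit leads from one fixed point to another.

Finally, let $X_n$ be the mixing SFT of binary sequences in which consecutive $1$'s are separated by $2^n$ or $2^n+1$ zeros. The entropies are summable, so $\prod_{n\ge1}X_n$ has a symbolic extension. It has L-shadowing: use L-shadowing in finitely many coordinates, and use mixing to join the two ends in each of the others (compare \cite[Theorem D]{ACCV}). It has no periodic point, so it is not a factor of an SFT.
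\end{example}

\begin{remark}
The infimum in Theorem B need not be attained, and the factor map cannot in general be finite-to-one. A Morse--Smale diffeomorphism of a manifold of positive dimension has zero entropy, while an SFT of zero entropy is countable.
\end{remark}

\subsection{Intrinsic criteria}
Condition (1) of Theorem B has an intrinsic description by \cite{BD}. Condition (2) is stated in terms of extensions. Theorem A makes it intrinsic for systems with shadowing and strict periodic shadowing, and in particular for all surjective interval maps with shadowing. We have not obtained such a description in general.

\begin{question}
Is there an intrinsic characterization of the factors of profinite Markov shifts?
\end{question}

For piecewise monotone maps, Theorem \ref{thm:pm} leaves one case open.

\begin{question}
Let $f$ be a sensitive piecewise monotone surjection all of whose obstructed points have finite orbits. Is $f$ a factor of an SFT?
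\end{question}

\end{document}
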